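# Precolored cycles in triangle-free plane graphs: length ten, and extremal obstructions of every length

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the minimal obstructions to extending a 3-coloring of the outer cycle of a triangle-free plane graph when the cycle has length at most 10, and deduce a characterization of the critical graphs. The previous limit, length 9, was reached with computer assistance. We show that its statement omits a family of graphs, and we correct it. For an outer cycle of any length $k$, we prove that $\sum_f(|f|-4)\le k-6$ in every critical graph with at most five inner faces of length at least 5. We characterize equality when there are at most three such faces. No computer is used.

## 1. Introduction

Throughout, $G$ is a simple 2-connected triangle-free plane graph with outer cycle $C$ of length $k$, and $G\ne C$. Edges not on $C$ are *inner*. A 3-coloring $\psi$ of $C$ is *bad* if it does not extend to a 3-coloring of $G$.

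- $G$ is *$\psi$-critical* if $\psi$ is bad for $G$ but extends to $G-e$ for every inner edge $e$.
- $G$ is *$C$-critical* if, for every inner edge $e$, some coloring is bad for $G$ but extends to $G-e$.

By Grötzsch's theorem, assuming 2-connectivity loses no critical graphs. A coloring $\psi$ is bad exactly when there is a $\psi$-critical subgraph.

**Previous results.** There are no critical graphs for $k\le5$ (see [4]). The $C$-critical graphs were described by Gimbel and Thomassen [7] for $k=6$, by Aksenov, Borodin and Glebov [1] for $k=7$, and by Dvořák and Lidický [6] for $k=8$. Choi, Ekstein, Holub and Lidický [3] treated $k=9$ by computer.

For arbitrary $k$, the paper [6] handles quadrangulations and graphs with one $(k-2)$-face and otherwise only 4-faces. Dvořák, Král' and Thomas [5] bound the total length of the faces of length at least 5 linearly in $k$. For $k\ge10$, the complete classifications I know of all assume girth five.

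**New results.**

1. Theorem 1 holds for every $k$. It extends the $(k-2)$-face theorem of [6], and the cases $\{7\}$, $\{5,6\}$, $\{5,5,5\}$ of [3], by a single condition.
2. Theorem 2 lists all $\psi$-critical graphs for $7\le k\le10$, together with their bad colorings.
3. Theorem 3 characterizes the $C$-critical graphs for $k=9$ and $k=10$.

**A correction for $k=9$.** Suppose $C$ is a chordless 9-cycle and $G$ is $C$-critical, with one pentagon and otherwise only 4-faces. Theorem 6 of [3], as stated in the arXiv version, asserts that the pentagon meets $C$ in a path of length at least two. This is false.

Take $C=c_1\cdots c_9$. Add $x$ adjacent to $c_1,c_3,c_5$, add $y$ adjacent to $c_5,c_7$, and add $z$ adjacent to $c_8,c_1,y$. The pentagon $c_1xc_5yz$ has no edge on $C$, and the other inner faces are 4-faces. The coloring $(0,2,1,0,2,0,2,0,1)$ is bad, and it extends after deleting any edge at $x$. The coloring $(1,2,0,2,0,2,1,0,2)$ is bad, and it extends after deleting any other inner edge. So this graph is $C$-critical.

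The proofs below do not depend on [3].

## 2. Definitions and results

Let $F$ be the set of inner faces. An inner face is *big* if it has length at least 5, and $B$ is the set of big faces. Let $D$ be the weak dual of $G$. Paths and components within a set of faces refer to $D$.

For $X\subseteq F$, let $\partial X$ be the set of edges lying on exactly one face of $X$. Let $e(X)$ count the edges of $D$ inside $X$, and $e(X,Y)$ those between $X$ and $Y$. Put
$$d(X)=|\partial X|,\qquad \operatorname{ex}(X)=\sum_{f\in X}(|f|-4),\qquad \rho(X)=d(X)-\operatorname{ex}(X)=4|X|-2e(X).$$

The graph $G$ is **sparse** if $\rho(X)\ge6$ whenever $|X|\ge2$. This is Laman's count $e(X)\le2|X|-3$. A set $X$ is *tight* if $|X|\ge2$ and $\rho(X)=6$. The graph $G$ is **tight** if it is sparse and $\operatorname{ex}(F)=k-6$.

Colors lie in $\mathbb Z_3$. An edge of $C$ is *positive* if the color increases by 1 along it clockwise, and *negative* otherwise. There are $p$ positive and $n$ negative edges, and $w=p-n$ is divisible by 3. Every sign pattern with $3\mid w$ comes from a coloring. Replacing $\psi$ by $-\psi$ exchanges the signs.

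Let $p(X)$ and $n(X)$ count the positive and negative edges of $\partial X$, and put
$$s(X)=d(X)-2p(X),\qquad t(X)=d(X)-2n(X).$$

The *split dual* $\widehat D$ is the dual of $G$ with its outer vertex $O$ split into $P$ and $N$. The vertex $P$ receives the positive edges and $N$ the negative ones. The cut around $X\cup\{P\}$ has $s(X)+p$ edges.

### Locked colorings

A *collar* is a possibly empty set $T$ of 4-faces such that half the edges of $\partial T$ are positive and the other half are inner. The *red* edges are the inner edges of $\partial T$ and the positive edges outside $\partial T$. There are $p$ red edges.

A *pocket* is a component $Z$ of $F\setminus(B\cup T)$ with a red edge in $\partial Z$. The coloring $\psi$ is **locked** if some collar satisfies the following two conditions.

1. For each pocket $Z$, all non-red edges of $\partial Z$ lie on big faces, and exactly two big faces $f,f'$ occur in this way.
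2. Let such a pocket, with $c$ red edges, give $\frac12\bigl(c+e(Z,f)-e(Z,f')\bigr)$ to $f$ and the rest of $c$ to $f'$. Let each red edge on a big face give 1 to that face. Then each big face $f$ receives a total $r_f\equiv1-|f|\pmod3$.

The simplest example has no collar and no pockets: the big faces are pentagons, each has two positive edges, and all other edges of $C$ are negative. Collars generalize the duplication of boundary paths noticed in [3].

### Relayed colorings

Suppose $k=10$, $w=0$, and $B$ consists of four pentagons. The coloring is **relayed** if they can be named $f_0,\dots,f_3$ so that:

1. some $Y$ has $Y\cap B=\{f_0\}$ and $t(Y)\le1$;
2. for each $i=1,2,3$, some $X_i$ has either $X_i\cap B=\{f_i\}$ and $s(X_i)\le1$, or $X_i\cap B=\{f_0,f_i\}$ and $s(X_i)\le4$.

### Wheels

Let $W$ consist of a *rim* cycle $f_1\cdots f_5$ and three vertices $f_0,P,N$, each joined to all five rim vertices. Rim indices are taken modulo 5.

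Choose edge-disjoint subgraphs of $W$, each a triangle or a path $f_iPf_{i+1}$ or $f_iNf_{i+1}$. In each chosen subgraph, subdivide all edges and identify the new vertices into one.

The pair $(G,\psi)$ is a **wheel** if $B$ consists of six pentagons $f_0,\dots,f_5$, and contracting each component of 4-faces in $\widehat D$ gives a graph of this form.

When nothing is chosen, $G$ is half a dodecahedron. A chosen path covers a boundary vertex by a 4-face. A chosen triangle replaces an inner vertex of degree three by a quadrangulated hexagon, like the patches of [2].

### The theorems

**Theorem 1.** *Let $k$ be arbitrary.*

*(a) If $G$ is $C$-critical and $|B|\le5$, then $G$ is sparse. In particular, $\operatorname{ex}(F)\le k-6$.*

*(b) If $G$ is tight and $|B|\le4$, then every coloring of $C$ extends to $G-e$, for every inner edge $e$.*

*(c) If $G$ is tight and $1\le|B|\le3$, then $\psi$ is bad if and only if $\psi$ or $-\psi$ is locked.*

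*Consequently, a graph with $1\le|B|\le3$ and $\operatorname{ex}(F)\ge k-6$ is $C$-critical if and only if it is tight and has a locked coloring.*

The half dodecahedron shows that (a) fails for six big faces.

**Theorem 2.** *Let $7\le k\le10$. Then $G$ is $\psi$-critical if and only if, after possibly negating $\psi$, one of the following holds.*

*(A) $G$ is tight and $\psi$ is locked.*

*(B) $k=10$, $G$ is tight and $\psi$ is relayed.*

*(C) $k=10$, $(G,\psi)$ is a wheel, and all 4-cycles and 5-cycles bound faces.*

A *block* of a sparse graph is a maximal tight set $X$. It is bounded by a cycle (Section 3), and $G/X$ denotes $G$ with the interior of that cycle erased. Let $\mathcal L(X)$ be the set of colorings $\psi$ such that $\psi$ or $-\psi$ is locked in $G/X$.

**Theorem 3.** *Let $k\in\{9,10\}$. Then $G$ is $C$-critical if and only if it occurs in Theorem 2 for some $\psi$, or it is sparse and one of the following holds.*

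*(i) $k=10$ and $B=\emptyset$.*

*(ii) $\operatorname{ex}(F)=k-8$, and none of the sets $\mathcal L(X)$, for $X$ a block, contains all the others.*

*If $B=\{f\}$ and $C$ is chordless, the condition on the sets $\mathcal L(X)$ in (ii) is equivalent to the following, where $r=12-k$:*

*$(*)$ $f$ has at least $r-1$ edges on $C$, or $f$ lies in two blocks that each have at least $r$ edges on $C$.*

The example in Section 1 satisfies the second alternative of $(*)$. For $k=10$ with exactly two pentagons, I leave (ii) as a comparison of explicit sets of colorings and do not reduce it to a condition like $(*)$.

## 3. Tools

We use two known facts.

**(F1)** In a $C$-critical graph, every cycle $K$ bounds an inner face or a $K$-critical graph [4; 6, Lemma 1].

**(F2)** If $G$ is $C$-critical and $k\le10$, then $k\ge6$. Moreover, either $\operatorname{ex}(F)\le k-6$, or $k=10$ and $B$ consists of six pentagons.

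Here is how (F2) follows from the literature. Let $\mathcal S_k$ be the set of multisets of big-face lengths of critical graphs with outer length $k$, and let $\mathcal S_k'$ be the same set for girth at least five. Then $\mathcal S_k=\emptyset$ for $k\le5$, and $\mathcal S_6=\{\emptyset\}$ [7].

For $k\ge7$, every member of $\mathcal S_k$ other than $\{k-2\}$ arises from a member of $\mathcal S_{k-2}\cup\mathcal S'_k$ by repeatedly replacing an entry $j$ with a member of $\mathcal S_j\cup\mathcal S_{j+2}$ ([5], as stated in [6, Section 2]).

By the theorem of Thomassen and Walls [4, Theorem 11], $\mathcal S'_k$ is empty for $k\le7$, and its possible members for $8\le k\le10$ are:

- $k=8$: $\{5,5\}$;
- $k=9$: $\{5,6\}$, $\{5,5,5\}$;
- $k=10$: $\{5,7\}$, $\{6,6\}$, $\{5,5,6\}$, four 5s, six 5s.

By induction on $k$, all entries involved are at most $k-3$, and no replacement increases the excess. A 5 can only be replaced by a 5. This gives (F2).

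**Boundaries.** For nonempty $X$, decompose $\partial X$ into edge-disjoint cycles, with interiors $X_1,\dots,X_j$. These interiors cover $X$, so
$$\rho(X)\ge\rho(X_1)+\dots+\rho(X_j).\tag{1}$$
Hence sparsity need only be checked on interiors of cycles. Also, a tight set in a sparse graph is the interior of one cycle.

**Charges.** In a 3-coloring, the *charge* of an inner face is the sum of the color steps $\pm1$ taken clockwise around it. Call an integer *admissible* for $f$ if it is divisible by 3 and has the parity of $|f|$. A *layout* $q$ assigns admissible values to the inner faces, with total $q(F)=w$. The next lemma is a form of the flow criterion of [6].

**Lemma 4.** *The coloring $\psi$ extends if and only if some layout satisfies $q(X)\ge-s(X)$ for all $X\subseteq F$. Equivalently, it satisfies $q(X)\le t(X)$ for all $X$. The charges of any extension satisfy these inequalities.*

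*Proof.* The two forms are equivalent because $t(F\setminus X)=s(X)+w$.

An extension with charges $q$ amounts to making each inner edge a $+1$ step for one of its two faces, so that $f$ receives $x(f)=\frac12(|f|+q(f))-p(f)$ inner edges. We have $x(F)=e(F)$. By Hall's theorem, such an assignment exists exactly when $x(X)\ge e(X)$ for all $X$. Finally, $x(X)-e(X)=\frac12(s(X)+q(X))$. ∎

The numbers $q(X),s(X),t(X)$ have the same parity, so a violated inequality fails by at least 2. In an extension, 4-faces have charge 0 and pentagons have charge $\pm3$. We consider only such layouts.

We also use the cut identity
$$s(X)+s(Y)=s(X\cap Y)+s(X\cup Y)+2e(X\setminus Y,Y\setminus X),\tag{2}$$
which holds for $t$ and $\rho$ as well.

## 4. Sparsity

By Tutte's duality, 3-colorings correspond to orientations of the dual in which in-degree and out-degree are congruent modulo 3 at every vertex. A precoloring orients the edges at $O$.

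A *network* is a connected plane multigraph with a root $O$, no loop at $O$, and all other degrees at least 4. We write $F$ for its non-root vertices and keep our notation, using degrees in place of lengths. A network is *balanced* if $B\neq\emptyset$, $\rho(F)=4$, and $\rho(Y)\ge4$ for every $Y\subseteq F$ meeting $B$.

To *smooth* a non-root vertex of degree 4, divide its edges into two consecutive pairs, pull the pairs apart, and suppress the two resulting vertices. Smoothing all such vertices partitions the edges into closed curves and *strands*, which are trails with ends in $B\cup\{O\}$. The strands are the edges of a plane multigraph, called a *skeleton*. A valid orientation after smoothing lifts to one before smoothing.

The next proof uses the contract-or-split induction familiar from [8].

**Lemma 5.** *Consider a balanced network with a valid orientation of the edges at $O$.*

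*(a) If $|B|=1$, some skeleton consists only of parallel edges from $O$ to the big vertex.*

*(b) If $|B|\le5$, the orientation extends.*

*(c) If $B$ consists of six vertices of degree 5 and the orientation does not extend, some skeleton becomes $W$ when $O$ is split into $P$ and $N$.*

*Proof.* (a) The big vertex $f$ has degree $\deg O$, and every cut separating $f$ from $O$ has at least that size. By Menger's theorem, take $\deg O$ edge-disjoint paths directed from $O$ to $f$. Give the remaining edges an Eulerian orientation. Each vertex of degree 4 can be smoothed so that incoming edges are paired with outgoing ones. This proves (a), and (b) for $|B|=1$.

We prove (b) and (c) by induction on $|F|$, assuming $|B|\ge2$.

*Contraction.* Suppose some $Y$ meeting $B$ has $\rho(Y)=4$ and $2\le|Y|<|F|$. Then $Y$ is connected, since $\rho$ is additive and positive on its components. Its complement is connected too, since adding to $Y$ a complementary component that avoids $O$ would decrease $\rho$.

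Contracting $Y$, or contracting its complement, therefore gives a smaller balanced network. For (b), extend the orientation in the first network and then in the second.

In (c), the same argument would give an extension if $2\le|Y\cap B|\le5$. So one of the two networks has a single big vertex. Smooth that part as in (a). What remains is a copy of the other network, and induction applies.

From now on, every proper subset of $F$ that meets $B$ and has at least two vertices has $\rho\ge6$.

*Smoothing.* Suppose some $v\in F$ has degree 4, so $|F|\ge3$. Smooth it in either way. For $Y\subseteq F-v$ meeting $B$, the new cut size is $d(Y)$ or $d(Y+v)$, except that it may be 2 smaller when these are equal. In that case, one of $Y$ and $Y+v$ is a proper subset with at least two vertices, so both have $\rho\ge6$.

Thus all required inequalities survive. The one for $F-v$ shows that no loop appears at $O$. Components avoiding $O$ have no big vertex and can be smoothed into closed curves. Induction applies to the rest.

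*The remaining case.* Now $F=B$, and $D$ is loopless with $2|F|-2$ edges. If $|F|=2$, its two parallel edges can carry any residue modulo 3, so the orientation extends.

Otherwise $D$ is simple and has too many edges to be outerplanar. Some vertex is therefore not adjacent to $O$, and has at least five neighbors in $D$. This proves (b).

In (c), the other five vertices span five edges. They form a 5-cycle, because a shorter cycle together with the first vertex would have $\rho\le4$. So the network is dual to the half dodecahedron. Each vertex of the inner 5-cycle of that graph has two available colors, and this cycle is uncolorable exactly when all five lists agree. This means that each outer pentagon has one positive and one negative edge, so we have $W$. ∎

**Proof of Theorem 1(b).** Deleting $e$ merges two faces into one big face. It lowers $\rho$ by 2 on the sets containing both faces. So the dual of $G-e$ is balanced and has at most five big vertices. Apply Lemma 5(b). ∎

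**Proof of Theorem 1(a).** Take a counterexample with the fewest inner edges, over all $k$. By (F1) and minimality, every cycle other than $C$ bounds a face or a sparse graph. By (1), $\rho(F)\le4$. Hence $B\ne\emptyset$, since $k\ge6$. Also $C$ has no chord, since a chord would give $\rho(F)\ge4+4-2$.

Choose an edge $uv$ with $v\in V(C)$ and $u\notin V(C)$, and cut the disk open along it. The resulting graph $G'$ has an outer cycle of length $k+2$, the same inner faces, and one fewer inner edge.

The graph $G'$ is critical. Indeed, take a coloring of $G-e$ whose restriction to $C$ is bad for $G$. It gives a coloring of $G'-e$ whose restriction to the outer cycle is bad for $G'$.

So $G'$ is sparse. Gluing back lowers $\rho$ by at most 2, and only on sets of at least two faces. The dual of $G$ is thus balanced, and Lemma 5(b) contradicts criticality. ∎

## 5. Locked colorings

For three sets, the following is a classical cut inequality.

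**Lemma 6.** *Let $X_1,\dots,X_m\subseteq F$, where $m\ge2$. Let $A_i$ consist of the faces that belong to $X_i$ only, and let $L_j$ consist of the faces that belong to at least $j$ of the sets. Then*
$$\sum_i s(X_i)+2p\ \ge\ \sum_i d(A_i)+\sum_{j=3}^m s(L_j).$$

*Proof.* Label each face by the set of indices $i$ for which it lies in $X_i$. Label $P$ by $\{1,\dots,m\}$ and $N$ by $\emptyset$. The Hamming distances between the labels at the ends of the edges of $\widehat D$ sum to $\sum_i(s(X_i)+p)$.

Adding one element to a label changes membership in exactly one of the sets $A_i$ and $L_j\cup\{P\}$, $j\ge3$. So the number of these sets that separate the ends of an edge is at most its Hamming distance. Summed over all edges, this number is $\sum_i d(A_i)+\sum_{j\ge3}(s(L_j)+p)$. ∎

Suppose now that $G$ is tight and $|B|\ge2$. Every set $X$ of 4-faces satisfies
$$s(X)=t(F\setminus X)-w\ge k-2n-w=0,\tag{3}$$
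and likewise $t(X)\ge0$.

For $I\subseteq B$, let $g(I)$ and $\bar g(I)$ be the minima of $s(X)$ and $t(X)$ over all $X$ with $X\cap B=I$. Then $g(\emptyset)=0$ and $\bar g(B\setminus I)=g(I)+w$.

Call a set attaining $g(I)$ a *minimizer* for $I$. If $I\subseteq J$, then by (2) the intersection and union of minimizers for $I$ and $J$ are minimizers for $I$ and $J$, respectively. So each $I$ has a smallest minimizer $m_I$ and a largest minimizer $M_I$, and both increase with $I$.

Put $\ell(I)=\operatorname{ex}(I)+4$ if $|I|=1$, and $\ell(I)=\operatorname{ex}(I)+6$ if $|I|\ge2$. For pairwise disjoint nonempty sets $I_i$, Lemma 6, sparsity and (3) give
$$\sum_i g(I_i)\ge\sum_i\ell(I_i)-2p.\tag{4}$$
For a single set this is immediate. The same inequality holds with $\bar g$ and $n$.

**Lemma 7.** *Let $G$ be tight.*

*(a) Every locked coloring is bad.*

*(b) Suppose $|B|\ge2$, and there are admissible values $a_f$, for $f\in B$, with $g(f)\le4-a_f$ and $\sum a_f\ge w+6$. Then $\psi$ is locked. If $|B|=2$, the collar can be taken empty.*

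*Proof.* Suppose a collar $T$ satisfies condition 1 of the definition. Let $X_f$ consist of $T$, $f$, and the pockets adjacent to $f$. Counting its boundary gives
$$s(X_f)=|f|-2r_f.\tag{5}$$

(a) The value $a_f=4-|f|+2r_f$ is admissible by condition 2. In an extension, (5) gives $q(f)\ge a_f-4$, and hence $q(f)\ge a_f$. But $\sum a_f=2p-\operatorname{ex}(F)=w+6$.

(b) Apply Lemma 6 to the sets $M_f$. The left side is at most $4|B|-w-6+2p=\sum_{f\in B}|f|$. The right side is at least this, so equality holds throughout. Thus $g(f)=4-a_f$, $A_f=\{f\}$, and $s(L_3)=0$.

Set $T=L_3$, which is empty if $|B|=2$. It is a minimizer for $\emptyset$, so it lies in every $M_f$. Each 4-face outside $T$ has label $\emptyset$ or a pair.

Equality must hold edge by edge in the proof of Lemma 6. So no edge joins:

- the label $\emptyset$ to a label of size at least two;
- two different pairs;
- a pair $\{f,f'\}$ to a third big face.

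Hence $T$ is a collar, and labels are constant on components of $F\setminus(B\cup T)$. Components labeled $\emptyset$ have no red edges. A component $Z$ labeled $\{f,f'\}$ is bounded only by edges of $f$ and $f'$ and by red edges, say $c$ of them.

Sparsity for $Z+f$ and $Z+f'$, and (3) for $T\cup Z$, give
$$2+|e(Z,f)-e(Z,f')|\le c\le e(Z,f)+e(Z,f').\tag{6}$$
So $Z$ is a pocket adjacent to both faces, and it gives at least 1 to each. Condition 1 holds and $M_f=X_f$. By (5), $2r_f=|f|-4+a_f$, which gives condition 2. ∎

**Proof of Theorem 1(c).** By Lemma 7(a), it remains to consider a bad $\psi$.

Suppose $B=\{f\}$, and take the layout with $q(f)=w$. It violates some inequality. After complementing the set or negating $\psi$ if necessary, some $Y\ni f$ has $t(Y)\le w-2$. Equivalently,
$$d(Y)\le k-2-2\bigl(n-n(Y)\bigr).\tag{7}$$
Since $|f|=k-2$, sparsity gives $Y=\{f\}$, and all negative edges lie on $f$. So $-\psi$ is locked, with no collar and no pockets.

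Suppose $|B|\in\{2,3\}$. By (3), Lemma 4 reduces to the bounds $-g(f)\le q(f)\le\bar g(f)$ for $f\in B$. Let $a_f$ be the least admissible value that is at least $-g(f)$. Let $b_f$ be the greatest admissible value that is at most $\bar g(f)$. By parity, $g(f)\le4-a_f$.

If $\sum a_f>w$, Lemma 7(b) shows that $\psi$ is locked. Symmetrically, $-\psi$ is locked if $\sum b_f<w$.

For $|B|=2$, the lower bounds imply the upper bounds, so badness forces $\sum a_f>w$. In this case $\psi$ itself is locked, with empty collar.

For $|B|=3$, inequality (4) gives
$$g(f)+\bar g(f)=g(f)+g(B-f)+w\ge\operatorname{ex}(F)+10-2p+w=4.\tag{8}$$
So $[-g(f),\bar g(f)]$ contains three consecutive integers of the right parity, and $a_f\le b_f$. If $\sum a_f\le w\le\sum b_f$, we could therefore choose a layout satisfying all the bounds. This contradicts badness. ∎

## 6. Four pentagons

**Lemma 8.** *Let $G$ be tight, with $k=10$ and four pentagons. Then $\psi$ is bad if and only if $\psi$ or $-\psi$ is locked or relayed.*

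*Proof.* A relayed coloring forces $q(f_0)=-3$, and then $q(f_i)=3$ for $i=1,2,3$. The total is not 0, so the coloring is bad. Locked colorings are bad by Lemma 7(a).

Conversely, let $\psi$ be bad. We may assume $w\in\{0,6\}$. Write $B=\{1,2,3,4\}$ and omit braces. For $|I|=1,2,3,4$ we have $\ell(I)=5,8,9,10$.

**The case $w=6$.** Here $p=8$ and $n=2$. For $|I|=0,1,2,3,4$, the value $g(I)=\bar g(B\setminus I)-6$ is at least $0,-1,-2,-5,-6$, respectively.

Consider the layout in which only $i$ has charge $-3$. By these bounds, it can fail only at a proper subset $I\ni i$ with $g(I)\le4-3|I|$. Such sets therefore cover $B$. Take a minimal subcover, so that each member has a pentagon lying in no other member. Apply Lemma 6 to minimizers for its members.

- For two disjoint members, the left side is at most 12 and the right side is at least 14.
- For two overlapping members, the bounds are 9 and 10.
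- For three members, the fourth pentagon lies in one, two or three of them. The left side is at most $16,13,10$, and the right side is at least $18,15,14$, respectively.

So the cover consists of four singletons, each with $g(i)\le1$. Lemma 7(b), with all $a_i=3$, shows that $\psi$ is locked.

**The case $w=0$.** Here $p=n=5$ and $\bar g(I)=g(B\setminus I)$. By (4), $g\ge-1$ on singletons and triples, and $g\ge-2$ on pairs.

Call $i$ *forced up* if $g(i)\le1$, and *forced down* if $\bar g(i)\le1$. No pentagon is both, by the computation (8). The layout with charge $-3$ on a pair $J$ can fail only for one of these reasons:

- a member of $J$ is forced up;
- a non-member of $J$ is forced down;
- $g(J)\le4$;
- $g(I)=-2$ for a pair $I$ with $|I\cap J|=1$.

The last reason never occurs. Suppose $g(12)=-2$, so also $\bar g(34)=-2$. Then (4) gives $g(3),g(4),\bar g(1),\bar g(2)\ge5$ and $g(34)\ge8$. By (2), $g(13)\ge g(1)+g(123)+2\ge0$, and similarly for $14$, $23$ and $24$. So the layout with $J=34$ would succeed.

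At most one pentagon is forced up. Three would contradict (4). If exactly 1 and 2 were, then (4) would give $g(34)\ge6$, and again $J=34$ would succeed. Symmetrically, at most one pentagon is forced down.

If some pentagon is forced, negate $\psi$ if necessary so that it is forced down, and call it $f_0$. The failure of the three layouts with $f_0\in J$ says exactly that $\psi$ is relayed.

It remains to exclude the following situation:
$$g(i),\bar g(i)\in\{3,5\}\ \text{ for all } i,\qquad g(ij)\le4\ \text{ for all pairs } ij.\tag{9}$$

*Claim. After possibly negating $\psi$, each $i$ is joined to $O$ by a dual path within $M_i\cup\{O\}$.*

If $g(i)=3$, the component of $M_i$ containing $i$ has $s\le3$ by (3), and it has $d\ge5$. So it has an edge on $C$, as required.

For distinct $i,j,l,m$, identity (2) gives $g(i)+\bar g(j)\le g(il)+g(im)\le8$. Hence either all $g(i)=3$, or all $\bar g(i)=3$, or, after renaming, $g(4)=\bar g(4)=5$ and the other six values are 3. Only the last case needs an argument.

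Suppose the component of $M_4$ containing 4 has no edge on $C$. By sparsity and (3), this component is $\{4\}$, and $T=M_4-4$ has $s(T)=0$. So $T\subseteq M_1\cap M_2$.

We have $s(M_{14})+s(M_{24})\le8=g(4)+g(124)$. By (2), $M_{14}\cap M_{24}=M_4$, and no edge joins $M_{14}\setminus M_4$ to $M_{24}\setminus M_4$. Therefore $M_1\cap M_2=T$, and no edge joins $M_1\setminus T$ to $M_2\setminus T$. This gives $s(M_1\cup M_2)=6$.

On the other hand, for $\{i,j,l\}=\{1,2,3\}$ we have $s(m_{ij})+s(m_{il})\le8=g(i)+g(123)$. So $m_{ij}\cap m_{il}$ is a minimizer for $i$, and $m_{ij}\cup m_{il}$ is a minimizer for $123$. Consequently
$$m_{12}=(m_{12}\cap m_{13})\cup(m_{12}\cap m_{23})\subseteq M_1\cup M_2.$$
Thus $M_1\cup M_2=m_{12}\cup M_1\cup M_2$ is a minimizer for $12$, and has $s\le4$. This contradiction proves the claim.

Now consider each partition of $B$ into two pairs $ij$ and $lm$. Lemma 6 gives
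$$d(M_{ij}\setminus M_{lm})+d(M_{lm}\setminus M_{ij})\le18.$$
Name the pairs so that the first term is less than 10. Then $i$ and $j$ are joined by a path $Q_{ij}$ in $M_{ij}\setminus M_{lm}$, since two separate components would each contribute at least 5.

Also $t(F\setminus M_{ij})\le4<\bar g(l)+\bar g(m)$. So $l$ and $m$ are joined by a path $Q_{lm}$ in $F\setminus M_{ij}$.

The path $Q_{ij}$ avoids $Q_{lm}$, $M_l$ and $M_m$. The path $Q_{lm}$ avoids $M_i$ and $M_j$. These six paths and the four paths from the claim draw $K_5$ in the plane so that independent edges never meet. This contradicts the Hanani–Tutte theorem, so (9) is impossible. ∎

## 7. Six pentagons

**Lemma 9.** *If $G$ is $C$-critical, $k=10$, $B$ consists of six pentagons, and $\psi$ is bad, then (C) holds. Conversely, (C) implies that $G$ is $\psi$-critical.*

*Proof.* By (F1) and (F2), all 4-cycles and 5-cycles bound faces. A nonempty set with $\rho\le2$ would have $d\le8$, contrary to (1), (F1) and (F2). So the dual is balanced.

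Lemma 5(c) gives a skeleton $W$, and we name strands by their edges in $W$. Since the skeleton is plane, the closed curve $Of_{i-1}f_0f_{i+1}O$ separates $f_i$ from $f_{i\pm2}$. Hence:

**(S)** Every path in $D$ from $f_i$ to $f_{i\pm2}$ meets one of the four strands $f_0f_{i\pm1}$ and $Nf_{i\pm1}$. The same holds with $P$ in place of $N$.

*Step 1: ten cuts.* Call a vertex set of $\widehat D$ *exact* if no closed curve crosses its cut and every strand crosses it at most once. For $I\subseteq B$, let $c(I)$ count the edges of $W-P-N$ that leave $I$. Counting strands gives $s(X)\ge c(X\cap B)$, and equality implies that $X\cup\{P\}$ is exact.

Give $f_1,f_2,f_4$ charge $-3$ and the other pentagons charge 3. Some $X$ violates Lemma 4. Its set $I$ of pentagons satisfies $c(I)<-q(I)$.

Since $c\ge3$ on nonempty proper subsets, $q(I)\le-6$. The candidates for $I$ are the pairs in $\{f_1,f_2,f_4\}$, this triple, and the triple with one more pentagon. All have $c=6$, except $\{f_1,f_2\}$ with $c=4$ and the triple with $c=7$. So $I$ is one of these two sets, and $s(X)=c(I)$.

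If $I$ is the triple, exactness shows that $X$ avoids the strands $f_0f_3$, $f_0f_5$, $Nf_3$ and $Nf_5$. By (S), the component of $X$ containing $f_4$ contains no other pentagon. That component has $s\ge3$, so deleting it leaves a set with $s=4$.

By symmetry, for each $i$ there are exact sets $U_i$ and $V_i$ with
$$U_i\cap V(W)=\{P,f_i,f_{i+1}\},\qquad V_i\cap V(W)=\{N,f_i,f_{i+1}\}.$$

*Step 2: labels.* Label each vertex of $\widehat D$ by its membership vector in these ten sets. Labels are constant on closed curves, and each coordinate is monotone along each strand. The *box* of an edge $ab$ of $W$ consists of the vectors that agree with the labels of $a$ and $b$ wherever those two agree. All labels on a strand lie in its box.

Disjoint edges of $W$ have disjoint boxes. Indeed, $U_i$ or $V_i$ separates $f_if_{i+1}$ from any edge disjoint from it. One of $U_{i-1},U_i$ separates $Pf_i$ from $f_0f_j$ and $Nf_j$ when $j\ne i$. The case of $Nf_i$ is symmetric.

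For a 4-face $h$, let $\mathcal E(h)$ be the set of edges of $W$ whose boxes contain its label. These edges pairwise meet, so they form a star or a triangle.

For a pentagon $f$, let $Z_f$ consist of $f$ and the 4-faces $h$ for which $\mathcal E(h)$ is nonempty and has all its edges at $f$. Only strands at $f$ can cross the cut around $Z_f$.

If the strand $fb$ reaches a 4-face outside $Z_f$, the label of that face lies in the box of another edge at $b$. By monotonicity, the strand then stays in that box. So each of the five strands leaves $Z_f$ exactly once. Thus $d(Z_f)=5$, and $Z_f=\{f\}$.

It follows that, for every 4-face $h$ on a strand, $\mathcal E(h)$ is a triangle or a star at $P$ or $N$.

If the strand joins two pentagons, $\mathcal E(h)$ must be a triangle, and the label of $h$ is the coordinatewise majority of its three vertices. For $f_0f_if_{i+1}$ this majority is $\{U_i,V_i\}$. For $Pf_if_{i+1}$ it is $\{U_{i-1},U_i,U_{i+1},V_i\}$, and the case of $N$ is symmetric. Each majority has Hamming distance 2 from every pentagon of its triangle. By monotonicity, all 4-faces on this strand have the same label.

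*Step 3: components.* Say that $h$ has type $P$ or $N$ if $\mathcal E(h)$ contains an edge at that vertex. Say that it has type $i$ if $\mathcal E(h)$ is the triangle $f_0f_if_{i+1}$. These types are mutually exclusive. By Step 2 they are constant along strands and closed curves, so each component $K$ of 4-faces has a single type.

The strands meeting $K$ have their whole interiors in $K$. They do not all end at one pentagon $f$, since otherwise $d(K+f)=5$.

If $K$ has type $i$, its strands therefore form the triangle $f_0f_if_{i+1}$. If $K$ has type $P$, it avoids all strands at $f_0$ and $N$. By (S), its strands lie in one triangle $Pf_if_{i+1}$, so they form that triangle or the path $f_iPf_{i+1}$. Type $N$ is symmetric. Hence $(G,\psi)$ is a wheel.

*The converse.* Assume (C). In an extension, two consecutive rim pentagons have equal charge, say $q(f_i)=q(f_{i+1})=-3$. Let $X$ consist of these two faces and all components whose chosen subgraph has at least two vertices in $\{P,f_i,f_{i+1}\}$. Each component contributes to the cut exactly as much as its subgraph does in $W$. So $s(X)=4$, contradicting $q(X)=-6$. Thus $\psi$ is bad.

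Next, the cut around any set $Y$ of faces is at least as large as the cut around $Y\cap B$ in $W$. For a chosen triangle whose vertices are separated, its component contributes a positive even number of edges. For a chosen path, the component is a single 4-face and the comparison is immediate.

Any $j\ge1$ pentagons span at most $2j-2$ edges of $W$. Hence $\rho(Y)\ge4$ for all nonempty $Y$.

Apply this to the faces of a $\psi$-critical subgraph $H$. Their total excess is at least 6. By (F2), all of them have length 4 or 5, so they are faces of $G$. Thus $H=G$. ∎

## 8. Proofs of Theorems 2 and 3

**Lemma 10.** *If $7\le k\le10$ and $G$ is sparse and $\psi$-critical, then $G$ is tight.*

*Proof.* Suppose not. Then $G$ has no big face, or one big face of length $k-4$, or two pentagons with $k=10$.

A properly colored chord could be deleted, and an improperly colored chord would make $G$ a cycle with one chord, which is tight. So $C$ is chordless, and no 4-face has three edges on $C$.

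In each case we find an edge whose deletion leaves $\psi$ bad. We first record one observation.

**(R)** If a set $X$ of 4-faces has $s(X)<0$, then $F\setminus X$ is independent in $D$ and satisfies (7).

Indeed, deleting an edge between two faces outside $X$ would preserve the violation, and $t(F\setminus X)\le w-2$.

*No big face.* If $w=0$, some $X$ has $s(X)<0$. By (R), its complement is independent and has $t<0$. So some 4-face has three negative edges, a contradiction.

Otherwise we may assume $w=6$, and then $n\ge1$. Delete an inner edge of a face that has a negative edge. The new hexagon has charge at most 0, so $\psi$ stays bad.

*One big face $f$.* Up to sign, some set of 4-faces has $s<0$. By (R), its complement is $\{f\}$, so $t(f)\le w-2$ and at most one negative edge lies off $f$. Let $h$ be the face on that edge, or $h=f$ if there is none. Delete an inner edge of $h$.

If the new face contains $f$, it has length $k-2$ and carries all negative edges, so its charge is at most $w-2$. Otherwise it is a hexagon of charge at most 0, while $q(f)\le w-2$. In both cases $\psi$ stays bad.

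*Two pentagons $f_1,f_2$.* An independent set containing both has $d\ge10$. So (R) and its negated form show that $s,t\ge0$ on all sets of 4-faces.

If $w=6$, the layout $(3,3)$ must fail at a set with one pentagon and $t\le1$. Since $n=2$, this set is a single pentagon, say $f_1$, carrying both negative edges. Delete an inner edge of $f_2$. We obtain either an octagon of charge at most 4, or a heptagon of charge at most 3 together with $q(f_1)=-3$. So $\psi$ stays bad.

Now let $w=0$. No set containing one pentagon has $s\le-5$. Since both layouts fail, there are sets $X_i$ with $X_i\cap B=\{f_i\}$ and $s(X_i)\le1$, for $i=1,2$. Put
$$A_i=X_i\setminus X_{3-i},\qquad R=X_1\cap X_2,\qquad S=F\setminus(X_1\cup X_2).$$
The count in Lemma 6 gives
$$d(A_1)+d(A_2)+2\bigl(e(R,S)+p(S)+n(R)\bigr)=s(X_1)+s(X_2)+10\le12.\tag{10}$$
Negating $\psi$ and replacing $(X_1,X_2)$ by $(F\setminus X_2,F\setminus X_1)$ exchanges $R$ and $S$.

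For every such choice of $X_1,X_2$, we have $A_i=\{f_i\}$. Otherwise $A_i$ is tight by (10), and we can delete an edge between $f_i$ and another face of $A_i$. Both big faces would still have charge at least 3.

Suppose $e(R,S)+p(S)+n(R)=1$. By (2), $s(R)+t(S)\le2$. By the symmetry above, we may assume that either $p(S)=1$, or $e(R,S)=1$ and $s(R)=0$. Let $h\in S$ be the face on the edge just counted.

If $h$ is adjacent to $f_i$, then $s(X_i+h)\le1$, contrary to the preceding conclusion about $A_i$. The other three edges of $h$ are not all negative, so $h$ has a neighbor $h'\in S$. Delete the edge between them. One of $\{h,h'\}$ and $R\cup\{h,h'\}$ has $s\le4$, so the new hexagon has charge at least 0. Both pentagons still have charge 3, so $\psi$ stays bad.

Finally, suppose $e(R,S)+p(S)+n(R)=0$. By (10), we may assume $s(X_1)=-1$. If $h\in S$ is adjacent to $f_1$, then $s(X_1+h)\le1$. If $h\in R$ is adjacent to $f_2$, then $s(X_1-h)\le1$. Either change would enlarge some $A_i$.

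So the only inner edge of $\partial X_1$ is the one between $f_1$ and $f_2$. This edge is a chord, a contradiction. ∎

**Proof of Theorem 2.** Let $G$ be $\psi$-critical. If it has six pentagons, apply Lemma 9. Otherwise (F2) gives $|B|\le4$. Then $G$ is sparse by Theorem 1(a), and tight by Lemma 10. Theorem 1(c) and Lemma 8 give (A) or (B).

Conversely, in (A) and (B) the coloring is bad and $|B|\le4$, so Theorem 1(b) applies. Case (C) is covered by Lemma 9. ∎

**Proof of Theorem 3.** A $C$-critical graph has a bad coloring. If it is tight or has six pentagons, it occurs in Theorem 2, by Theorem 1(b) or Lemma 9. Otherwise it is sparse, and either $\operatorname{ex}(F)=k-8$, or $k=10$ and $B=\emptyset$.

A sparse quadrangulation has no separating 4-cycle, and all such quadrangulations with $k\ge6$ are $C$-critical [6, Section 3]. So assume that $G$ is sparse and $\operatorname{ex}(F)=k-8$.

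Two adjacent faces form a tight set. By (2), tight sets sharing two faces have a tight union. So distinct blocks share at most one face, and every inner edge $e$ lies inside a unique block $X$.

By maximality, each proper superset of $X$ has $\rho\ge8$. Hence $G/X$ is tight, with one to three big faces. By Theorem 1(c), its set of bad colorings is $\mathcal L(X)$. By Theorem 1(b), applied inside $\partial X$, this is also the set of bad colorings of $G-e$.

By Lemma 10, every coloring that is bad for $G$ stays bad in some $G-e$. So the bad colorings of $G$ form the union of the sets $\mathcal L(X)$. The graph is $C$-critical exactly when no $\mathcal L(X)$ equals this union. This is (ii).

It remains to prove the equivalence with $(*)$. Let $B=\{f\}$ and let $C$ be chordless. Colorings correspond to sign patterns with $n\equiv r\pmod3$. By the argument for (7) and sparsity, a coloring is bad exactly when, up to sign, one of the following holds:

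- all but at most one of the negative edges lie on $f$;
- all negative edges lie on a block containing $f$.

If $(*)$ fails, the first alternative forces $n=0$. Also, at most one block containing $f$ has $r$ or more edges on $C$. Let $X$ be that block, or any block containing $f$ if there is none. Then $\mathcal L(X)$ contains every bad coloring.

Now assume $(*)$. For each block $X$ we find a bad coloring outside $\mathcal L(X)$.

*Suppose $f\in X$.* Choose $r$ negative edges, not all on $\partial X$, as follows. If $f$ has $r-1$ edges on $C$, take them and one edge of $C$ off $\partial X$. Otherwise take $r$ edges of $C$ on another block containing $f$.

This coloring is bad. Since $C$ is chordless, $\partial X$ has at most $k-4<p$ edges on $C$. So both signs occur off $\partial X$, and the coloring extends to $G/X$ by the one-face case of Theorem 1(c).

*Suppose $f\notin X$.* Then $G/X$ has two big faces, $f$ and the hexagon $X$. As shown in Section 5, each of its bad colorings is locked with empty collar.

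For $k=9$, the coloring with $p=0$ is bad for $G$. It gives $r_f=0$, so it is not locked in $G/X$.

For $k=10$, consider colorings with $p=2$. By (6), if such a coloring is locked in $G/X$, then $r_f=r_X=1$. Thus either one positive edge lies on $f$ and the other on $X$, or both lie on one pocket.

If $f$ has an edge on $C$, make it positive, together with another edge of $C$ off $\partial X$. This coloring is bad for $G$ and is not in $\mathcal L(X)$.

Otherwise the two blocks in $(*)$ supply two disjoint pairs of edges of $C$. Each pair is the positive set of a bad coloring. Suppose both colorings lie in $\mathcal L(X)$. Then $G/X$ has two components of 4-faces, each with exactly two edges on $C$.

Every component $Z$ of 4-faces in $G/X$ satisfies (6), with $c$ now counting its edges on $C$. Here the upper bound follows from sparsity of the complement of $Z$. So every such component is adjacent to $f$, to $X$, and to the outer face.

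A third component would give a $K_{3,3}$ minor in the dual. The remaining six edges of $C$ therefore all lie on the hexagon $X$, which is impossible. ∎
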